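# Walled Brauer algebras inside cyclotomic quotients of higher level, for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sartori and Stroppel identified the complex walled Brauer algebra with an idempotent truncation of a level two cyclotomic quotient whose additional parameters are large. We remove the restriction on the parameters. Over any commutative ring and for any two levels, the cyclotomic walled Brauer algebra of lower level is the endomorphism algebra of an explicit right ideal in the algebra of higher level. The only exception is a degenerate case on two strands. We determine when this ideal is projective and when it is generated by an idempotent. This gives the optimal range for the truncation theorem, with an isomorphism that needs no square roots.

## 1. Introduction

Let $\Bbbk$ be a commutative ring. The walled Brauer algebra $B_{r,t}(\delta)$ goes back to Turaev [Tu] and Koike [Ko]. It is the first member of the family of *cyclotomic walled Brauer algebras* $B^{f,g}_{r,t}$, see [Sa], [RSu], [BCNR]. Here $f,g\in\Bbbk[u]$ are monic polynomials of a common degree, called the level, and $B^{u-a,u-b}_{r,t}=B_{r,t}(a-b)$. The algebra $B^{f,g}_{r,t}$ is generated by commuting dots $x_1,\dots,x_{r+t}$, the simple transpositions $s_i$ with $i\ne r$, and the cup-cap $e$ across the wall.

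Sartori and Stroppel [SS, Theorem 6.2] discovered that level one sits inside level two. They work over $\mathbb C$, with integers $m,n\geq1$ and $\delta$, and with
$$f=u-\tfrac{n-m}2,\quad g=u-\tfrac{n-m}2+\delta,\quad p=u-\tfrac{m+n}2+\delta,\quad q=u+\tfrac{m+n}2. \tag{1.1}$$
Using category $\mathcal O$, they show that $B_{r,t}(-\delta)\cong B_{r,t}(\delta)$ is an idempotent truncation of $B^{fp,gq}_{r,t}$, provided that
$$m,n\ge r+t,\qquad m>r+t+|\delta|,\qquad n>r+t+\delta. \tag{1.2}$$
A statement of this form needs some hypothesis. For example, over a field $B^{u^2,u^2}_{1,1}$ is local of dimension $8$, while $B_{1,1}(0)$ has dimension $2$. We show that the hypothesis disappears when the idempotent is replaced by a suitable right ideal.

Let $f,g$ be monic of degree $\ell\ge1$, let $p,q$ be monic of degree $\ell'\ge1$, and put
$$B=B^{f,g}_{r,t},\qquad A=B^{fp,gq}_{r,t}.$$
Let $H$ be generated by the $x_i$ and $s_i$. Let $e^{(k)}$ be the diagram with $k$ nested cups and $k$ nested caps across the wall. Our right ideal of $A$ is
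$$M=\sum_{k=0}^{\min(r,t)}H\,p(x_1)\cdots p(x_r)\,q(x_{r+k+1})\cdots q(x_{r+t})\,e^{(k)}A. \tag{1.3}$$
Write $f^{[r]}=\prod_{|j|<r}f(u+j)$, and consider the following conditions.

- **(∗)** Either $r\neq t$, or the coefficients of $fp-gq$ generate the unit ideal of $\Bbbk$.
- **(C1)** $p$ is coprime to $f^{[r]}$, and $q$ is coprime to $g^{[t]}$.
- **(C2)** $q$ is coprime to $f^{[r]}$. Here the factor $j=0$ is omitted in the *exceptional cases*, where $\ell=1$ and $(r,t)$ is $(2,1)$, $(3,1)$ or $(3,2)$.

**Theorem 1.1.** *Let $r,t\ge1$.*

*(a) If $(r,t)\ne(1,1)$, then $B\cong\operatorname{End}_A(M)$ for all $\Bbbk,f,g,p,q$. The same holds for $(r,t)=(1,1)$ under (∗).*

*(b) Assume (∗). Then $M$ is projective if and only if (C1) holds. In that case $B$ is an idempotent truncation of a matrix algebra over $A$.*

*(c) The following are equivalent:*

- *(i) $M$ is generated by an idempotent;*
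- *(ii) there are an idempotent $\varepsilon\in A$ which is a polynomial in the dots, and an isomorphism $B\to\varepsilon A\varepsilon$ sending each $x_i$ to $x_i\varepsilon$;*
- *(iii) (C1) and (C2) hold.*

*When they hold, such an isomorphism is given by*
$$x_i\mapsto x_i\varepsilon,\qquad s_i\mapsto s_i\varepsilon,\qquad e\mapsto p(x_r)\,e\,q(x_{r+1})^{-1}\varepsilon. \tag{1.4}$$

Part (a) can fail in the excluded case, see Remark 5.2. Condition (ii) does not mention $M$, and the isomorphism of [SS] has this property up to normalization [SS, Lemma 6.6]. So (c) gives the exact range of their theorem.

**Corollary 1.2.** *Take the parameters (1.1) and $r,t\ge1$. Then $B_{r,t}(\delta)\cong\operatorname{End}_A(M)$ for all $m,n,\delta$. Moreover:*

- *$M$ is projective if and only if $|m-\delta|\ge r$ and $|n-\delta|\ge t$;*
- *a truncation as in (ii) exists if and only if, in addition, $n\ge r$;*
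- *such a truncation exists for the algebra of [SS] containing all orientations if and only if, in addition to these three inequalities, $m\ge t$.*

Ehrig and Stroppel [ES] proved the analogue of [SS] for Brauer algebras. Truncations of algebras of higher level are used in the unoriented setting by Rui and Song [RSo]. Over an algebraically closed field, Brundan, Savage and Webster [BSW2] identify our cyclotomic quotients with quotients of Kac–Moody 2-categories, in which distant eigenvalues do not interact. Over such a field, the existence of a truncation for well separated parameters is therefore to be expected from their theorem. What is new here is part (a), where the parameters may collide, together with the two exact criteria and the arbitrary ground ring.

For $t=0$, the ideal (1.3) is a degenerate version of a permutation module of Dipper, James and Mathas [DJM]. Its general shape was suggested by Webster's categorified tensor products [W2]. For tensor products of highest weight modules, Webster proved a double centralizer theorem [W1]. We do not use these results.

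The proof begins with generic parameters. There we construct a functor by rescaling cups and caps, in the spirit of the comultiplication of [BSW1]; its relations are checked in Section 7. The functor has denominators, but it preserves the lattice $M$, so its action on $M$ survives every specialization. A comparison of leading terms then shows that it accounts for all endomorphisms.

**Conventions.** Modules are right modules, and their homomorphisms act on the left. Two monic polynomials are *coprime* if their resultant is a unit. Equivalently, they have no common root in any algebraically closed field to which $\Bbbk$ maps. We write $\mathcal C(\mathbf b,\mathbf a)$ for the morphisms $\mathbf b\to\mathbf a$ in a category $\mathcal C$.

## 2. The cyclotomic walled Brauer category

We follow [BCNR]. The strict monoidal category $\mathcal{AOB}$ is generated by objects $\uparrow,\downarrow$ and morphisms
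$$c:\varnothing\to{\uparrow\downarrow},\qquad d:{\downarrow\uparrow}\to\varnothing,\qquad s:{\uparrow\uparrow}\to{\uparrow\uparrow},\qquad x:{\uparrow}\to{\uparrow}.$$
Strands are numbered from the left, and $x_i$ is a dot on strand $i$. The relations are the zigzag identities for $c,d$, the symmetric group relations for $s$, the relation $x_2s=sx_1+1$, and the invertibility of
$$\sigma'=(d\,{\uparrow\downarrow})({\downarrow}\,s\,{\downarrow})({\downarrow\uparrow}\,c):{\downarrow\uparrow}\to{\uparrow\downarrow}.$$
Put $\sigma=(\sigma')^{-1}$, $c'=\sigma c$ and $d'=d\sigma$. The downward dot and crossing are defined by rotation, using $c$ and $d$.

Undotted diagrams obey the usual rules for oriented Brauer diagrams, and dots slide along cups and caps. On $\downarrow\downarrow$ we have $x_2s=sx_1-1$. For $\{i,j\}=\{1,2\}$ we have
$$\sigma x_i=x_j\sigma+c'd',\qquad x_j\sigma'=\sigma'x_i+cd. \tag{2.1}$$
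The dotted loops have generating series
$$\Delta(u)=1+d'(u-x)^{-1}c,\qquad \Delta(u)^{-1}=1-d(u-x)^{-1}c'. \tag{2.2}$$

The category $\mathcal C=\mathcal{OB}^{f,g}$ is the quotient of $\mathcal{AOB}$ by the right tensor ideal generated by $f(x)\in\operatorname{End}(\uparrow)$ and the coefficients of $\Delta(u)-g(u)/f(u)$. In it $g(x_1)=0$ on words beginning with $\downarrow$ [BCNR, Remark 1.6]. We put $[r,t]={\uparrow^r\downarrow^t}$ and $B^{f,g}_{r,t}=\operatorname{End}_{\mathcal C}([r,t])$. This agrees with the conventions of [SS] if their $y_i$ is taken to be $x_i$ on upward strands and $-x_i$ on downward strands; compare [BCNR, §5.5].

There are two symmetries. Reflecting diagrams upside down, while keeping the words at their ends, gives an anti-involution $*$ of $\mathcal C$. It fixes $x$ and $s$ and exchanges $c$ with $d'$. Reversing all arrows and replacing $x$ by $-x$ exchanges the roles of $f$ and $g$, up to $u\mapsto-u$.

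**Theorem 2.1** ([BCNR, Theorem 1.5]). *The oriented Brauer diagrams $\mathbf b\to\mathbf a$, with fewer than $\ell$ dots at the outgoing end of each strand, form a basis of $\mathcal C(\mathbf b,\mathbf a)$.*

This is stated there over integral domains. The general case follows by base change from a polynomial ring over $\mathbb Z$.

Filter the morphism spaces by the number of dots. Modulo terms with fewer dots, a dot passes through crossings, so any strand or loop can be pulled to the left edge and reduced there. Hence the associated graded space has the basis of Theorem 2.1. In it the position of a dot on its strand is irrelevant, and a strand with $\ell$ dots is zero. The *symbol* of a nonzero morphism is its leading term in this space.

We use two consequences repeatedly. Elements whose symbols are distinct diagrams are part of a basis. If they lie in a submodule all of whose symbols are combinations of those diagrams, then they span it, by induction on the degree.

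Let $\mathbf a=[r,t]$ and $\mathbf a_k=[r-k,t-k]$. Write $\cup_k:\mathbf a_k\to\mathbf a$ for $k$ nested cups across the wall, and $\cap_k=\cup_k^*$. Thus $e^{(k)}=\cup_k\cap_k$. The dots and the group $S_r\times S_t$ give an action on $\mathbf a$ of a product $H=H_r\otimes H_t$ of degenerate affine Hecke algebras. Polynomials in the dots invariant under $S_r\times S_t$ are central in $H$. If $\mathbf b$ is also of the form $[r',t']$, every diagram $\mathbf b\to\mathbf a$ is the symbol of an element
$$h\cup_k\cap_j\,h',\qquad \mathbf a_k=\mathbf b_j, \tag{2.3}$$
where $h,h'$ are products of dots and permutations. So these elements span $\mathcal C(\mathbf b,\mathbf a)$.

Put $w_i=s_is_{i+1}\cdots s_{r-1}$ for $1\le i\le r$. Let $U$ be the span of the morphisms $h\cup_1v$ with $h\in H_r$ and $v$ arbitrary. If $rt=0$, put $U=0$.

**Lemma 2.2.** *Every element of $U$ can be written uniquely as $\sum_{i\le r,\,j<\ell}w_ix_r^j\cup_1v_{ij}$. Its symbol involves only diagrams in which the top vertex $r+1$ lies on a cup.*

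*Proof.* By Theorem 2.1, the image of $H_r$ is spanned by the $w_ix_r^jH_{r-1}$ with $j<\ell$, and $H_{r-1}$ commutes with $\cup_1$. As $v$ runs through the diagram basis, the symbols of the $w_ix_r^j\cup_1v$ run through the stated diagrams without repetition. ∎

**Lemma 2.3.** *Let $t\ge1$. There are $y_0,\dots,y_{\ell-1}\in B$, with $y_{\ell-1}=1$, such that*
$$g(x_{r+1})=\sum_{i=1}^r\sum_{j=0}^{\ell-1}y_jw_i\cup_1\cap_1\,x_r^jw_i^{-1}.$$
*In particular, applying $*$ gives $g(x_{r+1})\in U$.*

*Proof.* Let $\bar x$ be the morphism that moves strand $r+1$ to the left edge, puts a dot on it, and moves it back. Then $g(\bar x)=0$. By (2.1), $x_{r+1}-\bar x=\sum_iw_i\cup_1\cap_1w_i^{-1}$. Now expand $g(x_{r+1})-g(\bar x)$ using
$$x_{r+1}^N-\bar x^N=\sum_{j<N}\bar x^{N-1-j}(x_{r+1}-\bar x)x_{r+1}^j,$$
and note that $\cap_1w_i^{-1}x_{r+1}^j=\cap_1x_r^jw_i^{-1}$. ∎

Let $I$ be the ideal of endomorphisms of $\mathbf a$ spanned by those factoring through $\mathbf a_1$, with $I=0$ if $rt=0$. By (2.3), $I=H\cup_1\mathcal C(\mathbf a,\mathbf a_1)$. Put $H_r^f=H_r/(f(x_1))$ and $H_t^g=H_t/(g(x_{r+1}))$. The next fact is well known, compare [GRS].

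**Lemma 2.4.** *We have $B/I\cong H_r^f\otimes H_t^g$. A basis is given by the $x^\alpha w$ with all $\alpha_i<\ell$ and $w\in S_r\times S_t$.*

*Proof.* By (2.3) and Lemma 2.3, $H_r^f\otimes H_t^g$ surjects onto $B/I$, and it is spanned by the stated elements. So it suffices to find a basis of $I$ whose symbols are the diagrams containing a cup.

The dots and permutations on the last $t-1$ strands commute with $\cup_1$, and $x_{r+1}\cup_1=x_r\cup_1$. Hence $I=\sum_{w\in S_t}wU$. For each diagram $D$ with $k\ge1$ cups, choose an element $v_D=w'h\cup_k\cap_kh'$ with symbol $D$, where $w'\in S_t$ and $h\in H_r$. A permutation of the downward ends of $\cup_k$ can be traded for a permutation of the upward ends. So $v_D\in wU$ whenever the top vertex $w(r+1)$ of $D$ lies on a cup. By Lemma 2.2 these $v_D$ span $wU$. Therefore all the $v_D$ together span $I$. ∎

## 3. Generalized eigenvalues and eigenspaces

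Over an algebraically closed field, the eigenvalues of $x_i$ on $H^f_r$ are the residues of the removable boxes of the $\ell$-multipartitions of $i$, see [AMR, §6]. This holds in every characteristic, since the characteristic polynomial can be computed for generic $f$. Explicitly, the eigenvalues are
$$a+j\quad\text{with } f(a)=0,\ |j|<i, \tag{3.1}$$
where $j=0$ is omitted if $\ell=1$ and $i\in\{2,3\}$. The same description applies to $H^g_t$, after replacing $s$ by $-s$.

**Lemma 3.1.** *Let $\chi$ be a monic polynomial.*

*(a) The product $\chi(x_1)\cdots\chi(x_r)$ is invertible in $H^f_r$ if and only if $\chi$ is coprime to $f^{[r]}$. Likewise for $H_t^g$.*

*(b) Let $r,t\ge1$. Then $Z=\chi(x_{r+1})\cdots\chi(x_{r+t})$ is invertible in $B$ if and only if $\chi$ is coprime to $g^{[t]}$ and to $f^{[r]}$. In the exceptional cases, the factor $j=0$ of $f^{[r]}$ is omitted.*

*Proof.* The algebras are free of finite rank, so we may assume that $\Bbbk$ is an algebraically closed field. Part (a) is then (3.1). For (b), put $k=\min(r,t)$. By (3.1) it suffices to prove, for all $r,t\ge0$, that $Z$ is invertible in $B$ exactly when

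- $Z$ is invertible in $H_t^g$, and
- $\chi(x_i)$ is invertible in $H^f_r$ for $r-k<i\le r$.

Assume these two conditions. Then $B=ZB+I$, which settles the case $k=0$. If $k\ge1$, the corresponding element $Z'$ for $\mathbf a_1$ is invertible by induction. For $h\in H$ we have $Zh\cup_1=h\chi(x_r)\cup_1Z'$. Hence $I\subseteq ZB$, and $Z$ is invertible.

Conversely, let $Z$ be invertible in $B$. The first condition follows from Lemma 2.4. Suppose $h\chi(x_{r+1-j})=0$ in $H^f_r$ for some $1\le j\le k$. Then $\chi(x_{r+j})h\cup_k=0$, so $h\cup_k=0$, and $h=0$ by Theorem 2.1. ∎

From now on put $\mathcal A=\mathcal{OB}^{fp,gq}$. Section 2 applies to $\mathcal A$ with level $\ell+\ell'$, and we use the letters $H$, $U$, $I$ in both categories.

For the rest of this section the parameters are generic. Let $R$ be the polynomial ring over $\mathbb Z$ in the non-leading coefficients of $f,g,p,q$, and let $K$ be an algebraic closure of its fraction field. Adapting the terminology of [SS], call an element of $K$ *small* if it differs from a root of $fg$ by an integer, and *large* otherwise. The roots of $pq$ are large.

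Let $\chi$ be a rational function without small poles. In $\mathcal A_K$, let $\chi^\circ(x_i)$ equal $\chi(x_i)$ on the generalized eigenspaces of $x_i$ with small eigenvalue, and zero on the others. It is a polynomial in $x_i$. On each word define the idempotents
$$\pi_i=1^\circ(x_i),\qquad \pi=\prod_i\pi_i.$$
By symmetry of this product, $\pi$ commutes with $H$.

**Lemma 3.2.** *The idempotent $\eta=\pi_1\cdots\pi_{i-1}(1-\pi_i)$ is annihilated by $p(x_i)$ if strand $i$ points up, and by $q(x_i)$ if it points down.*

*Proof.* For $i=1$ use the cyclotomic relations and the invertibility of $(fg)(x_1)$ on $\eta$. Let $i>1$. On the image of $\eta$, the element $D=x_{i-1}-x_i$ has no integer eigenvalue.

If strands $i-1$ and $i$ have opposite orientations, let $\theta$ be their crossing. A cap joining them annihilates $D$, hence also the image of $\eta$. If they have the same orientation, let $\theta=s_{i-1}D\pm1$, with the plus sign for upward strands. Then $\theta^2=1-D^2$.

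In either case $\theta$ is injective on the image of $\eta$. There it interchanges $x_{i-1}$ with $x_i$ and commutes with the other dots. The claim follows from the case $i-1$, applied to the word with the two letters exchanged. ∎

The following proposition is proved in Section 7.

**Proposition 3.3.** *There is a functor $\Phi:\mathcal C_K\to\pi\mathcal A_K\pi$, which is the identity on words, such that $\Phi(x_i)=x_i\pi$ and $\Phi(s_i)=s_i\pi$ for both orientations. On two adjacent strands in any position it is given by*
$$c\mapsto p(x)c,\qquad d\mapsto d\,p(x)^{-1},\qquad c'\mapsto q(x)c',\qquad d'\mapsto d'q(x)^{-1},$$
$$\sigma\mapsto q(x_1)\,\sigma\,q(x_2)^{-1},\qquad \sigma'\mapsto p(x_2)\,\sigma'\,p(x_1)^{-1},$$
*where each expression is multiplied by $\pi$ on both sides.*

## 4. The right ideal

Let $\Bbbk$ be arbitrary again, viewed as an $R$-algebra. Let $\mathbb A\subset\mathcal A$ and $\mathbb B\subset\mathcal C$ be the full subcategories on the words $[r-k,t-k]$ with $0\le k\le\min(r,t)$. In this section and in Theorem 5.1, the letters $\mathbf a,\mathbf b$ denote any of these words, and we write $[r,t]$ for the one under consideration. Let $P_{\mathbf a}=\mathcal A(-,\mathbf a)$ be the projective $\mathbb A$-module attached to $\mathbf a$.

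**Definition 4.1.** For $\mathbf a=[r,t]$ put
$$\zeta_k=p(x_1)\cdots p(x_r)\,q(x_{r+k+1})\cdots q(x_{r+t})\cup_k,\qquad M_{\mathbf a}=\sum_kH\zeta_kP_{\mathbf a_k}\subseteq P_{\mathbf a}.$$
We write $z=z_{\mathbf a}$ for the central element $\zeta_0$ of $H$, and also for its images in $\mathcal A$ and $\mathcal C$.

Over $K$, Lemma 3.2 gives $z=z\pi$ and $\Phi(\cup_1)=p(x_r)\cup_1\pi$. It follows that $\zeta_k=\Phi(\cup_k)z_{\mathbf a_k}$. In particular $\zeta_k=\pi\zeta_k\pi$, and then $\Phi(\cap_k)z_{\mathbf a}=\zeta_k^*$. So for $\mathbf b=[r',t']$ we obtain
$$\Phi(h\cup_k\cap_jh')\,z_{\mathbf b}=h\,\zeta_k\cap_j\,p(x_{r'-j+1})\cdots p(x_{r'})\,h'. \tag{4.1}$$
The right hand side has no denominators.

**Proposition 4.2.** *The following hold over any $\Bbbk$.*

*(a) A morphism $v\in\mathcal A(\mathbf b,\mathbf a)$ lies in $M_{\mathbf a}$ if and only if, for all $w\in S_r\times S_t$,*
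$$f(x_1)wv=0\quad(\text{if }r\ge1),\qquad g(x_{r+1})wv\in U\quad(\text{if }t\ge1). \tag{4.2}$$

*(b) The space $M_{\mathbf a}(\mathbf b)$ has a basis of elements $h\zeta_k\cap_jh'$. Their symbols are the diagrams with at least $\ell'$ dots on every strand meeting the top.*

*(c) The functor $\Phi$ induces a functor $\mathbf a\mapsto M_{\mathbf a}$, $y\mapsto\Phi(y)$, from $\mathbb B$ to $\mathbb A$-modules. Under it $H$ acts by left multiplication, and (4.1) holds. The map $\iota(y)=\Phi(y)z_{\mathbf b}$ sends a basis of $\mathcal C(\mathbf b,\mathbf a)$ to elements whose symbols are the diagrams with at least $\ell'$ dots on every strand.*

*Proof.* Let $M'$ be the submodule of $P_{\mathbf a}$ defined by (4.2). Over $K$ we have $f(x_1)\pi=0$, and Lemma 2.3 gives $g(x_{r+1})\pi=\Phi(g(x_{r+1}))\in U$. Hence the elements $h\zeta_k$ satisfy (4.2) over $K$. By Lemma 2.2, $U$ is an $R$-direct summand, so they satisfy (4.2) over $R$ and therefore over $\Bbbk$. Thus $M_{\mathbf a}\subseteq M'$.

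Let $0\neq v\in M'$ have symbol $\bar v$. The first condition gives $x_1^\ell w\bar v=0$ for all $w$. Since $\mathcal A$ has level $\ell+\ell'$, every strand ending at an upward top vertex of a diagram in $\bar v$ has at least $\ell'$ dots. This covers all cups and all upward through strands.

By the second condition and Lemma 2.2, $x_{r+1}^\ell w\bar v$ involves no diagram in which the top vertex $r+1$ lies on a through strand. So the downward through strands in $\bar v$ also have at least $\ell'$ dots.

On the other hand, by (2.3) every diagram with these properties is the symbol of some $h\zeta_k\cap_jh'\in M_{\mathbf a}$. Such elements therefore span $M'$, which proves (a) and (b).

Over $R$, formula (4.1) shows that
$$M_{\mathbf a}=\sum_{\mathbf b}\Phi\big(\mathcal C_R(\mathbf b,\mathbf a)\big)\,z_{\mathbf b}P_{\mathbf b}.$$
So left multiplication by $\Phi(y)$ maps $M_{\mathbf b}$ to $M_{\mathbf a}$ for every $y\in\mathcal C_R(\mathbf b,\mathbf a)$. By (b), these modules commute with base change, and we obtain the functor in (c). Finally, (4.1) adds exactly $\ell'$ dots to each strand of the symbol. ∎

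In particular, the right ideal (1.3) is $M=M_{\mathbf a}(\mathbf a)$ for $\mathbf a=[r,t]$.

## 5. The isomorphism theorem

For the categories $\mathbb A$ and $\mathbb B$, the result has no exceptions.

**Theorem 5.1.** *Let $\Bbbk,f,g,p,q$ be arbitrary. Let $\varphi:M_{\mathbf b}\to P_{\mathbf a}$ be a homomorphism of $\mathbb A$-modules, and put $v=\varphi(z_{\mathbf b})$.*

*(a) We have $v^*\in M_{\mathbf b}$, and $\varphi$ is determined by $v$.*

*(b) If $v\in M_{\mathbf a}$, then $\varphi=\Phi(y)$ for a unique $y\in\mathcal C(\mathbf b,\mathbf a)$.*

*In particular, $\Phi:\mathcal C(\mathbf b,\mathbf a)\to\operatorname{Hom}_{\mathbb A}(M_{\mathbf b},M_{\mathbf a})$ is an isomorphism.*

*Proof.* Write $\mathbf b=[r,t]$, $z=z_{\mathbf b}$ and $z'=z_{\mathbf b_1}$. Let $w\in S_r\times S_t$. If $r\geq1$, then $zwf(x_1)=\Phi(wf(x_1))z=0$. If $t\ge1$, then Lemma 2.3 and (4.1) give
$$zw\,g(x_{r+1})=\sum_{i=1}^r\sum_{j=0}^{\ell-1}\big(\Phi(wy_jw_i\cup_1)z'\big)\cap_1p(x_r)x_r^jw_i^{-1}. \tag{5.1}$$
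Applying $\varphi$, we get $vwf(x_1)=0$ and $vw\,g(x_{r+1})\in U^*$. So $v^*\in M_{\mathbf b}$ by Proposition 4.2(a).

Next we show, by induction on the length of $\mathbf b$, that $v=0$ implies $\varphi=0$. If $rt=0$, then $z$ generates $M_{\mathbf b}$ and there is nothing to prove. Otherwise, apply $\varphi$ to (5.1) with $w=1$ to get
$$\sum_{i,j}\varphi\big(\Phi(y_jw_i\cup_1)z'\big)\cap_1p(x_r)x_r^jw_i^{-1}=0.$$
We use the uniqueness in Lemma 2.2 for $\mathcal A$, reflected by $*$. The term $\cap_1x_r^{\ell+\ell'-1}$ arises only from $i=r$ and $j=\ell-1$. Since $y_{\ell-1}=w_r=1$, we conclude that $\varphi(\Phi(\cup_1)z')=0$. By induction $\varphi\circ\Phi(\cup_1)=0$.

For $h\in H$, the map $\varphi\circ\Phi(h)$ also kills $z$, because $hz=zh$. The same argument then gives $\varphi\circ\Phi(h\cup_1)=0$. Since $M_{\mathbf b}$ is generated by $z$ and the images of the maps $\Phi(h\cup_1)$, we get $\varphi=0$. This proves (a).

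For (b), let $N$ be the space of all $v\in M_{\mathbf a}(\mathbf b)$ with $v^*\in M_{\mathbf b}$. It contains the image of $\iota$, by (a) applied to the maps $\Phi(y)$. By Proposition 4.2(b), the symbols of elements of $N$ have at least $\ell'$ dots on each strand meeting the top or the bottom, hence on every strand. By Proposition 4.2(c), $\iota$ is therefore a bijection onto $N$. So $v=\Phi(y)z$ for a unique $y$, and $\varphi=\Phi(y)$ by (a). ∎

*Proof of Theorem 1.1(a).* Let $\mathbf a=[r,t]$. If $\mathbf a_{k+1}\ne\varnothing$, then $\mathbf a_{k+1}$ is a retract of $\mathbf a_k$, because $\cap_1s\cup_1=1$ for a crossing $s$ next to the wall. If $\mathbf a_{k+1}=\varnothing$, then the loops $\cap_1x^j\cup_1$ are the coefficients of $gq/fp-1$. These generate the same ideal as the coefficients of $gq-fp$.

Hence, under (∗), every identity morphism of $\mathbb A$ lies in the ideal generated by $1_{\mathbf a}$. Evaluation at $\mathbf a$ is then an equivalence from $\mathbb A$-modules to $A$-modules, and Theorem 5.1 gives the claim.

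It remains to treat $r=t\ge2$. By the same Morita equivalence, an endomorphism $\varphi$ of $M$ extends to the full subcategory on the nonempty words. We extend it to $\varnothing$.

Let $v\in M_{\mathbf a}(\varnothing)$ and put $v'=\varphi(vd')$. For $\cap_1:[2,2]\to[1,1]$ we have $d'\cap_1=d'\cap_1s_1s_3$. Therefore
$$v'\cap_1=v'\cap_1s_1s_3 .$$
In the symbol of the right hand side, the bottom vertices $1$ and $4$ are always joined by an undotted cap. So in the symbol of $v'$ the two bottom vertices are joined by an undotted cap. Every element of $P_{\mathbf a}(\varnothing)d'$ satisfies the displayed equation too. Induction on the degree thus gives $v'=v''d'$ for some $v''\in P_{\mathbf a}(\varnothing)$.

Right multiplication by $d'$ is injective, so we may define $\varphi(v)=v''$. The extended map commutes with morphisms into $\varnothing$, because those with nonempty source factor through $d'$. It commutes with morphisms out of $\varnothing$, as one sees after multiplying by $d'$. We have obtained a homomorphism $M_{\mathbf a}\to P_{\mathbf a}$ sending $z$ into $M$. By Theorem 5.1(b) it is $\Phi(y)$ for some $y\in B$. This $y$ is unique because $\iota$ is injective. ∎

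**Remark 5.2.** Let $\Bbbk$ be a field, $r=t=1$ and $f=g=p=q=u$. In $A$ all loops vanish, $x_1^2=0$ and $x_2^2=x_1e+ex_1$. The ideal $M$ has basis $x_1x_2,\ x_1e,\ x_1ex_1$. The radical of $A$ maps $M$ onto the line spanned by $x_1ex_1$ and kills that line. Hence $\dim\operatorname{End}_A(M)\ge3>\dim B$. So the exception in Theorem 1.1(a) is necessary.

## 6. The range of the idempotent truncation

In this section $\mathbf a=[r,t]$ with $r,t\geq1$. We factor $z=z_\uparrow z_\downarrow$, where $z_\uparrow=\prod_{i\le r}p(x_i)$ and $z_\downarrow=\prod_{i>r}q(x_i)$. By Lemmas 2.4 and 3.1:

- (C1) holds if and only if $z$ is invertible in $B/I$;
- (C1) and (C2) both hold if and only if $z$ is invertible in $B$.

*Proof of Theorem 1.1(b).* By (∗), we may pass freely between $A$-modules and $\mathbb A$-modules.

Assume (C1). Let $J$ be the ideal of $\mathbb B$ consisting of those $y$ for which $\Phi(y)$ factors through a finitely generated projective module. It contains every $z_{\mathbf b}$, since $\Phi(z_{\mathbf b})$ is the inclusion $M_{\mathbf b}\to P_{\mathbf b}$ followed by left multiplication by $z_{\mathbf b}$. By (C1), $z_{\mathbf b}$ is invertible modulo morphisms factoring through a shorter word. Induction on the length gives $1_{\mathbf b}\in J$ for all $\mathbf b$. So $M$ is projective, and the statement about matrix algebras follows from (a).

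Conversely, let $M$ be projective. Write its identity as $\sum_i\beta_i\alpha_i$ with $\alpha_i:M\to A$ and $\beta_i:A\to M$. By Theorem 5.1(a),
$$z=\sum_i\beta_i(1)\alpha_i(z)\in MM^*.$$
In $A/I$ the element $z$ is central, and both $M$ and $M^*$ have image $z(A/I)$. Thus $z(1-zh)=0$ in $A/I$ for some $h\in H$. Multiplication by $z$ induces a map $B/I\to A/I$, which is injective by the bases in Lemma 2.4. Hence $zh=1$ in $B/I$, and (C1) holds. ∎

*Proof of Theorem 1.1(c).* **(iii) ⇒ (ii).** By the Cayley–Hamilton theorem, $z\chi(z)=1$ in $B$ for some polynomial $\chi$. Put $\varepsilon=z\chi(z)\in M$. Left multiplication by $\varepsilon$ on $M_{\mathbf a}$ is $\Phi(1)$, the identity. So $\varepsilon$ is an idempotent and $M_{\mathbf a}=\varepsilon P_{\mathbf a}$.

By Theorem 5.1, $y\mapsto\Phi(y)\varepsilon$ is an isomorphism $B\to\varepsilon A\varepsilon$. The operator $\Phi(e\,q(x_{r+1}))$ is left multiplication by $p(x_r)e$, as one sees over $K$. This gives (1.4).

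**(ii) ⇒ (i).** Write $\varepsilon=\chi(x_1,\dots,x_{r+t})$. The given isomorphism sends the element $\chi(x_1,\dots,x_{r+t})$ of $B$ to $\varepsilon$, so this element equals $1$. Therefore $\varepsilon$ acts as the identity on $M$. For $y\in B$ we also have $\iota(y)\varepsilon=\Phi(y)(\varepsilon z)=\iota(y)$. Thus $\iota(B)\subseteq\varepsilon A\varepsilon$.

By Proposition 4.2(c), $\iota(B)$ is a $\Bbbk$-direct summand of $A$. It is free of the same rank as $\varepsilon A\varepsilon\cong B$, so the two are equal. Hence $\varepsilon\in M$ and $M=\varepsilon A$.

**(i) ⇒ (iii).** For a basis element $v=h\zeta_k\cap_kh'$ of $M$, Proposition 3.3 gives over $K$
$$v\pi=\Phi(y),\qquad y=h\cup_k\cap_k\,p(x_1)\cdots p(x_{r-k})\,h'z_\downarrow .$$
So over any $\Bbbk$, left multiplication by $v$ on $M$ is $\Phi(y)$. Note that $y\in Bz_\downarrow$. Moreover $y\in Bz$ if $k=0$, and $y\in I$ if $k\geq1$.

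An idempotent generator of $M$ is a linear combination of such $v$, and it acts on $M$ as the identity. Since $\iota$ is injective, we obtain $1\in Bz_\downarrow\cap(Bz+I)$. Thus $z$ is invertible in $B/I$, which is (C1), and $z_\downarrow$ is invertible in $B$, which gives (C2) by Lemma 3.1(b). ∎

The isomorphism in [SS] is stated for all orientations at once. Let $\mathbf B$ and $\mathbf A$ be the direct sums of the morphism spaces of $\mathcal C$ and $\mathcal A$ between all rearrangements of $[r,t]$.

**Theorem 6.1.** *If $pq$ is coprime to $f^{[r]}g^{[t]}$, then the formulas of Proposition 3.3 define an isomorphism $\mathbf B\to\varepsilon\mathbf A\varepsilon$. Here $\varepsilon$ replaces $\pi$ and is a polynomial in the dots on each word.*

*Conversely, suppose that for some idempotent $\varepsilon$ of this kind there is an isomorphism sending $1_{\mathbf b}$ to $1_{\mathbf b}\varepsilon$ and $x_i$ to $x_i\varepsilon$. Then (C1) and (C2) hold, and so does (C2) with $(q,f,r,t)$ replaced by $(p,g,t,r)$.*

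*Proof.* Let $R'$ be obtained from $R$ by inverting the resultant of $pq$ and $f^{[r]}g^{[t]}$. We claim that $(pq)(x_i)$ is invertible in $\mathcal C_{R'}$ on each of our words. Only the first $i$ strands matter, and the first $i-1$ can be rearranged by crossings commuting with $x_i$. After reversing arrows if necessary, we may thus assume that $x_i$ is the last dot on $[r',t']$, where $r'\le r$ and $1\le t'\le t$. The claim now follows from Lemma 3.1.

On each word, let $z$ be the product of $p(x_i)$ over the upward strands and $q(x_i)$ over the downward strands. Choose $\chi\in R'[u]$ with $z\chi(z)=1$ in $\mathcal C_{R'}$. Lemma 3.2 gives $z=z\pi$, so $\pi=z\chi(z)$ is defined over $R'$. By the claim, so are the images under $\Phi$ of the crossings between our words.

On $[r,t]$ the map $\Phi$ is an isomorphism by Theorem 1.1(c), and the crossings identify every other word with this one. This proves the first statement over $R'$, and we specialize to $\Bbbk$. For the converse, restrict to $\uparrow^r\downarrow^t$ and to $\downarrow^t\uparrow^r$, and apply Theorem 1.1(c). ∎

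*Proof of Corollary 1.2.* The coefficient of $u$ in $gq-fp$ is $m+n\neq0$, so (∗) holds. Let $a,b,a',b'$ be the roots of $f,g,p,q$. Then
$$a-b=\delta,\qquad a'-a=m-\delta,\qquad b-b'=n-\delta,\qquad a-b'=n,\qquad a'-b=m.$$
Since $m,n\geq1$, omitting the factor $j=0$ in the exceptional cases changes nothing. Now apply Theorems 1.1 and 6.1. ∎

**Remark 6.2.** Under (1.2), $\varepsilon$ is the idempotent $\mathbf f$ of [SS], since both project onto the part where $z$ is invertible. The sign of $\delta$ is accounted for by $s_i\mapsto-s_i$, $e\mapsto-e$.

Over a field of positive characteristic less than $2r$, condition (C1) fails whenever $f$ and $p$ both have a root in the prime field. Theorem 1.1(a) still applies there. Over any ring one can obtain an idempotent truncation by raising the level further, for instance with $p=q=f^{[r]}g^{[t]}+1$.

## 7. The proof of Proposition 3.3

We work in $\mathcal A_K$. The first lemma is the well-known rule for sliding loops, see [BSW2].

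**Lemma 7.1.** *To the right of a word we have*
$$\Delta(u)=\frac{g(u)q(u)}{f(u)p(u)}\prod_i\big(1-(u-x_i)^{-2}\big)^{\mp1},$$
*with the minus sign for upward strands. Hence, on the image of $\pi$, we can write $\Delta=(q/p)\Gamma$, where $\Gamma(\infty)=1$ and both $\Gamma$ and $\Gamma^{-1}$ have only small poles.*

*Proof.* Put $\rho_i=(u-x_i)^{-1}$. On $\uparrow\uparrow$ we have $s\rho_1=\rho_2s-\rho_1\rho_2$, and hence
$$s\rho_1s=\rho_2-\rho_1s\rho_1-\rho_1^2\rho_2.$$
Close up the second strand. The result says that $\Delta$ on the left of an upward strand is $1-\rho_1^2$ times $\Delta$ on its right. Rotation gives the rule for a downward strand. ∎

For a polynomial $\chi$, put $\partial\chi=(\chi(x)-\chi(y))/(x-y)$. Here $x$ is a dot on a cup and $y$ is a dot on a cap. Iterating (2.1) gives
$$\chi(x_j)\sigma'=\sigma'\chi(x_i)+\partial\chi\cdot cd,\qquad \sigma\chi(x_i)=\chi(x_j)\sigma+\partial\chi\cdot c'd'. \tag{7.1}$$
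Let $\operatorname{Res}$ denote the sum of the residues in $u$ at all finite points. For a rational function this is the coefficient of $u^{-1}$ in the expansion at infinity. Composing (7.1) with cups and caps, and using (2.2), we obtain
$$\begin{aligned}
\sigma\chi(x)c&=\operatorname{Res}\frac{\chi\Delta}{u-x}\,c', &\qquad \sigma'\chi(x)c'&=\operatorname{Res}\frac{\chi\Delta^{-1}}{u-x}\,c,\\
d\chi(x)\sigma&=d'\operatorname{Res}\frac{\chi\Delta^{-1}}{u-x}, & d'\chi(x)c&=\operatorname{Res}\chi\Delta .
\end{aligned}\tag{7.2}$$
In these formulas $\Delta$ stands to the left of the strands involved.

On a fixed word, all these expressions depend only on finitely many derivatives of $\chi$ at finitely many points. By interpolation they remain valid for the functions $\chi^\circ$, which agree with $\chi$ near each small point and vanish near each large point. We put $\psi=(p/q)^\circ$ and $\psi'=(q/p)^\circ$. By Lemma 7.1, on the image of $\pi$,
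$$\psi\Delta=1^\circ\,\Gamma,\qquad \psi'\Delta^{-1}=1^\circ\,\Gamma^{-1}. \tag{7.3}$$

*Proof of Proposition 3.3.* The category $\pi\mathcal A_K\pi$ has two endofunctors. They append $\uparrow$ or $\downarrow$ on the right and project to the small eigenvalues of the new dot. The morphisms
$$\bar x=x\pi,\qquad \bar s=s\pi,\qquad \bar c=p^\circ(x)\,c\,\pi,\qquad \bar d=\pi\, d\,(1/p)^\circ(x)$$
act on the appended strands, so they are natural transformations. The Hecke relations hold because $\pi$ commutes with $s$, and the zigzag relations hold because $p^\circ(1/p)^\circ=1^\circ$.

Rotating by means of $\bar c$ and $\bar d$, we find that the downward dot is $x\pi$. The downward crossing is $s\pi$, since $p(x_1)p(x_2)$ commutes with $s$. The mixed crossing is
$$\bar\sigma'=\pi\,p(x_2)\,\sigma'\,p(x_1)^{-1}\pi.$$
To obtain an action of $\mathcal{AOB}$, it remains to show that $\bar\sigma=\pi\,q(x_1)\,\sigma\,q(x_2)^{-1}\pi$ is inverse to $\bar\sigma'$. We have
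$$\bar\sigma\bar\sigma'=\pi\,q(x_1)\,\sigma\,\pi_1\psi(x_2)\,\sigma'\,p(x_1)^{-1}\pi ,$$
where the indices refer to the two appended strands.

The factor $\pi_1$ can be dropped. Indeed, by (7.1), $(1-\pi_1)\sigma'\pi$ is a sum of terms ending in a dotted cup, and $(1-\pi_1)\psi(x_2)$ kills dotted cups. Using (7.1) again,
$$\sigma\psi(x_2)\sigma'=\psi(x_1)+\sigma\,\partial\psi\cdot cd.$$
The first summand contributes $\pi$ to $\bar\sigma\bar\sigma'$. In the second, the outer idempotents make both $x$ and $y$ small. By (7.2) and (7.3), it is $c'd$ multiplied by
$$\operatorname{Res}\frac{(\psi(u)-\psi(y))\Delta(u)}{(u-y)(u-x)}
=\operatorname{Res}\frac{\Gamma(u)}{(u-y)(u-x)}-\psi(y)\operatorname{Res}\frac{\Delta(u)}{(u-y)(u-x)} .$$
The factor $1^\circ$ could be omitted from the first term on the right because all poles of that term are small. Both functions on the right are rational and $O(u^{-2})$ at infinity, so both residue sums vanish. Hence $\bar\sigma\bar\sigma'=\pi$.

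The proof that $\bar\sigma'\bar\sigma=\pi$ is the same, with $\psi'$, $\Delta^{-1}$ and the second formula of (7.2). Evaluating the resulting action at $\varnothing$ gives a functor $\Phi:\mathcal{AOB}\to\pi\mathcal A_K\pi$.

For small $x$, (7.3) gives
$$\operatorname{Res}\frac{\psi\Delta}{u-x}=\operatorname{Res}\frac{\psi'\Delta^{-1}}{u-x}=1.$$
So (7.2) yields the remaining two formulas:
$$\Phi(c')=\pi\,q(x_1)\,\sigma\,\psi(x)\,c\,\pi=\pi\,q(x)\,c'\pi,\qquad
\Phi(d')=\pi\, d\,\psi'(x)\,\sigma\,q(x_2)^{-1}\pi=\pi\, d'q(x)^{-1}\pi .$$

Finally we check the cyclotomic relations. On $\uparrow$ we have $f(x)p(x)=0$, and $p(x)$ is invertible on $\pi$. Hence $\Phi(f(x))=0$. On the empty word $\Gamma=g/f$, so
$$\Phi(d'x^jc)=d'x^j\psi(x)c=\operatorname{Res}\,u^jg(u)/f(u)$$
for all $j\geq 0$. Thus $\Phi(\Delta(u))=g(u)/f(u)$. Since $\Phi$ comes from an action, it kills the right tensor ideal defining $\mathcal C_K$, and so factors through $\mathcal C_K$. ∎
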